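\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\textbf{Gravitational Faraday Effect for Arbitrary Spin}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how spinning matter rotates the polarization of a gravitational wave, including the response of the matter. We allow any background and any first-order matter Lagrangian, with vector, axial and tensorial spin. Whenever both polarizations admit an eikonal expansion, their anomalous transport is a pure rotation, whose rate we obtain in closed form. Without tensorial spin the angle is $-2\pi G\int s_\mu\,\dd x^\mu$, where $s^\mu$ is the spin density. This law is independent of torsion, and it gives half the angle previously reported for Einstein--Cartan gravity. It also holds for a dilute gas of massive particles of any spin at low frequency, and at every frequency for spins $\frac12$ and $1$. For plane-symmetric Dirac matter we derive an exact version valid at finite amplitude. A sharp bound on the rotation produced by a dark matter halo follows.
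\end{abstract}

\tableofcontents

\section{Introduction}

If dark matter communicates with ordinary matter through gravity alone, its spin will have to be inferred from gravitational data. Barriga et al.~\cite{Barriga} proposed using the polarization of gravitational waves (GWs) for this purpose. They considered Einstein--Cartan--Sciama--Kibble (ECSK) gravity with spherical symmetry, a radial ray, and an axial spin tensor with a single component $S^0$. They found a Faraday rotation $\kappa_4\int S^0\dd\ell$, where $\kappa_4=8\pi G$. Their transport equation comes from ref.~\cite{Elizalde}, which discards the perturbation of the stress tensor. That perturbation is as large as the effect itself, because the stress tensor of spinning matter contains the connection.

Here we solve for the wave and the matter together. In section~\ref{sec:general} the background, the ray and the spin tensor are arbitrary. We show that, whenever both polarizations admit an eikonal expansion, the amplitude evolves as in general relativity (GR), and the polarization turns relative to torsion-free parallel transport by
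\begin{equation}
\Theta=\frac{\kappa_4}{4}\int (B+2C)\,\dd\eta . \label{main}
\end{equation}
Here $\eta$ is the affine parameter, $B$ is the current of spin about the ray contracted with the wave vector, and $C$ is a Poisson bracket of two tensorial components of the spin tensor. For matter without tensorial spin this becomes
\begin{equation}
\Theta=-\frac{\kappa_4}{4}\int s_\mu\,\dd x^\mu , \label{universal}
\end{equation}
where $s^\mu$ is the spin density.

The eikonal expansion requires the wave to oscillate faster than the matter fields, which fails for most dark matter candidates. Section~\ref{sec:gas} removes this restriction for dilute gases. There eq.~(\ref{universal}) holds for \emph{any} spin at frequencies far below the particle mass, and at \emph{all} frequencies for spins $\frac12$ and $1$. Section~\ref{sec:exact} obtains the same rotation from the full nonlinear equations in plane symmetry. Section~\ref{sec:concl} bounds the effect.

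The closest earlier result is due to Helfer~\cite{Helfer}. He showed that in torsion-free GR, high-frequency GWs are rotated by the line integral of the chiral current of spin-$\frac12$ fields, so the form of eq.~(\ref{universal}) in that case is his. Birefringence in a thermal gas of massless fermions was derived in refs.~\cite{ManesValle,Valle,Sadofyev}. Recently, Gao et al.~\cite{Gao} studied Einstein--Cartan--Dirac cosmology under the assumption of no matter response, and left the subleading transport open. To our knowledge, eq.~(\ref{main}), the extension of eq.~(\ref{universal}) to arbitrary spin and beyond the eikonal regime, and its finite-amplitude form are new.

Several related ideas come from other fields. The stress we find is a Hall viscosity equal to half the spin density, a relation due to Read in condensed matter~\cite{Read}, and Hall viscosity is known to rotate transverse sound~\cite{Tuegel}. The converse effect, in which GW helicity turns a gyroscope, is described in ref.~\cite{Seraj}. Section~\ref{sec:gas} is in the spirit of the low-energy theorems for Compton scattering~\cite{Low} and of the universality of gravitational scattering at linear order in spin~\cite{Bautista}.

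\section{Preliminaries and Notation}

We set $\hbar=c=1$ and use the signature $(-,+,+,+)$, with $\epsilon_{0123}=1$. Indices $a,b,c,d$ refer to an orthonormal coframe $e^a$. The spin connection $\omega_{bc}=\omega_{abc}e^a$ splits as $\omega=\mathring\omega+\varkappa$, where $\mathring\omega$ is torsion-free.

The matter fields $\psi^I$ are the real components of a finite-dimensional Lorentz representation, with spinors treated as commuting wave functions. The generators act on vectors by $(J_{bc}y)^a=\delta^a_by_c-\delta^a_cy_b$. We write
\begin{equation}
D_a\psi=e_a{}^\mu\partial_\mu\psi+\tfrac12\omega_a{}^{bc}J_{bc}\psi ,
\end{equation}
and $\nabla_a$ for the same operator built from $\mathring\omega$. The gradient in field space is $\partial_\psi$, with components $\partial_I$. For $\delta e^a=\frac12h^a{}_be^b$ with $h_{ab}$ symmetric, varying $\dd e^a+\mathring\omega^a{}_b\wedge e^b=0$ gives
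\begin{equation}
\delta\mathring\omega_{abc}=\tfrac12(\nabla_ch_{ab}-\nabla_bh_{ac}). \label{domega}
\end{equation}

A \emph{screen} for a future null vector $k$ is an orthonormal pair $e_1,e_2$ orthogonal to $k$, forming a right-handed triad with the propagation direction $\hat n$. Indices $i,j,l$ refer to the screen, and $\langle ij\rangle$ denotes the symmetric traceless part. We use the matrices
\begin{equation}
A=\begin{pmatrix}A_+&A_\times\\A_\times&-A_+\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The product $EA$ is symmetric and traceless, with components $(A_\times,-A_+)$. Rotating $A$ by an angle $\Theta$, from $e_1$ toward $e_2$, gives $\mathrm e^{-2\Theta E}A$.

Finally, $N_j=J_{jc}k^c$ generate the null rotations that fix $k$. On vectors,
\begin{equation}
N_jy=(k\cdot y)\,e_j-y_j\,k,\qquad N_iN_jy=-\delta_{ij}(k\cdot y)\,k. \label{null}
\end{equation}

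\section{The Spin Tensor and Gravitational Waves}

\subsection{ECSK gravity with dynamical matter}

Consider the Lagrangian
\begin{equation}
\cL=\frac{R(\omega)-2\Lambda}{2\kappa_4}+\pi^a_I(\psi)D_a\psi^I-V_0(\psi),
\end{equation}
where $\pi^a_I$ and $V_0$ are arbitrary smooth Lorentz-covariant functions. This is the usual first-order form of a field theory, and $\psi$ may include auxiliary fields. The spin tensor, defined by $\delta_\omega\cL_{\rm matter}=-\frac12\sigma^{abc}\delta\omega_{abc}$, is
\begin{equation}
\sigma^a{}_{bc}=-\pi^a\cdot J_{bc}\psi .
\end{equation}
Thus $\sigma^0{}_{12}$ is the density of spin along the third axis. Its irreducible decomposition is
\begin{equation}
\sigma_{abc}=-\epsilon_{abcd}s^d+\eta_{ab}t_c-\eta_{ac}t_b+(\text{tensorial part}). \label{decomp}
\end{equation}
The axial vector of ref.~\cite{Barriga} is $S^a=-s^a/2$.

Up to a divergence, $R(\omega)-R(\mathring\omega)$ is a nondegenerate quadratic form in $\varkappa$. The contortion is therefore auxiliary and can be eliminated~\cite{Hehl}. What remains is Einstein gravity coupled to
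\begin{equation}
\cL_{\rm M}=\pi^a\cdot\nabla_a\psi-V(\psi), \label{LM}
\end{equation}
where $V-V_0$ is quadratic in $\sigma$. For axial spin, $\varkappa_{abc}=-\frac{\kappa_4}{2}\sigma_{abc}$ and $V=V_0+\frac34\kappa_4s_as^a$. Adding a Holst term or other quadratic torsion terms changes only $V$, provided the quadratic form stays nondegenerate. Torsion-free GR has $V=V_0$. We leave $V$ arbitrary and so treat all these theories at once.

Varying $\psi$ gives
\begin{equation}
K^a\nabla_a\psi=\partial_\psi V,\qquad K^a_{IJ}=\partial_I\pi^a_J-\partial_J\pi^a_I . \label{matter}
\end{equation}
Varying the coframe and using eq.~(\ref{domega}) gives $G_{ab}+\Lambda\eta_{ab}=\kappa_4T_{ab}$, where $G_{ab}$ is the torsion-free Einstein tensor and
\begin{equation}
T_{ab}=\tau_{(ab)}+\nabla^c\sigma_{(ab)c},\qquad
\tau_{ab}=-\pi_a\cdot\nabla_b\psi+\eta_{ab}\cL_{\rm M}. \label{stress}
\end{equation}

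We need one identity. For a Lorentz generator $N$, covariance of $\pi^a$ means
\[
(N\psi)^J\partial_J\pi^a_I+\pi^a_JN^J{}_I=N^a{}_b\pi^b_I .
\]
Inserting this in the definition of $K^a$ gives
\begin{equation}
K^aN\psi=\partial_\psi(\pi^a\cdot N\psi)-N^a{}_b\,\pi^b . \label{cov}
\end{equation}
For a null vector $k$ and a screen, define
\begin{equation}
K=k_aK^a,\qquad B=k^a\sigma_{a12},\qquad Q_{ij}=\sigma_{ijc}k^c=-\pi_i\cdot N_j\psi .
\end{equation}
Take $N=N_j$ and $a=i$ in eq.~(\ref{cov}). By eq.~(\ref{null}), the last term is proportional to $\delta_{ij}$. Hence, for every symmetric traceless $A$,
\begin{equation}
Y_A\psi=-A_{ij}\,\partial_\psi Q_{ij},\qquad Y_A\equiv A_{ij}K_iN_j . \label{YA}
\end{equation}

\subsection{Gravitational waves and the response of matter}

Fix any smooth solution as background. We study linear perturbations of the eikonal form~\cite{Isaacson}
\begin{equation}
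h_{ab}=\big(A_{ab}+O(\varepsilon)\big)\mathrm e^{i\theta/\varepsilon},\qquad
\delta\psi=\big(\chi+O(\varepsilon)\big)\mathrm e^{i\theta/\varepsilon},\qquad k=\dd\theta, \label{ansatz}
\end{equation}
where the amplitudes are formal power series in $\varepsilon$. Up to terms with no derivative of $h$,
\begin{equation}
\delta R_{ab}=-\tfrac12\Box h_{ab}+\nabla_{(a}H_{b)},\qquad H_b=\nabla^ah_{ab}-\tfrac12\nabla_bh^a{}_a .
\end{equation}

Since $T_{ab}$ contains only first derivatives, matter does not enter at order $\varepsilon^{-2}$. At that order
\[
k^2A_{ab}=2k_{(a}c_{b)},\qquad c_b=k^aA_{ab}-\tfrac12k_bA^a{}_a .
\]
If $k^2\ne0$, the wave is pure gauge. Otherwise $c_b=0$, and the rays $\dd x^\mu/\dd\eta=k^\mu$ are torsion-free null geodesics.

Choose a screen that is parallel transported along the rays. The six-dimensional space of solutions of $c_b=0$ is spanned by the two traceless screen tensors and the four tensors $k_{(a}\xi_{b)}$. The latter are removed by a diffeomorphism of size $\varepsilon$, together with the Lorentz transformation that keeps $\delta e$ symmetric. This preserves the form~(\ref{ansatz}), so we may assume that only $A_+$ and $A_\times$ are nonzero.

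We now turn to order $\varepsilon^{-1}$, and write $\delta Z=(i/\varepsilon)\mathrm e^{i\theta/\varepsilon}\hat Z+O(1)$ for any quantity $Z$ perturbed at this order. We have $H_b=O(1)$ and $k_i=0$, so $\nabla_{(i}H_{j)}$ does not contribute. The traceless screen components of the Einstein equation are therefore
\begin{equation}
\Big(\frac{\dd}{\dd\eta}+\frac12\nabla\cdot k\Big)A_{ij}=-\kappa_4\,\hat T_{\langle ij\rangle}. \label{einstein}
\end{equation}

To evaluate the source, note that eq.~(\ref{domega}) gives
\begin{equation}
\hat\omega_{abc}=\tfrac12(k_cA_{ab}-k_bA_{ac}),\qquad
\widehat{\nabla_a\psi}=k_a\chi+\tfrac12A_{al}N_l\psi . \label{hats}
\end{equation}
The first term of the stress tensor~(\ref{stress}) then yields
\begin{equation}
\hat\tau_{ij}=\tfrac12Q_{il}A_{lj}+\delta_{ij}\hat\cL_{\rm M}. \label{tauhat}
\end{equation}
The second term yields
\begin{align}
\widehat{\nabla^c\sigma_{ijc}}
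&=\chi\cdot\partial_\psi Q_{ij}+\hat\omega^c{}_i{}^d\sigma_{djc}+\hat\omega^c{}_j{}^d\sigma_{idc}+\hat\omega^c{}_c{}^d\sigma_{ijd}\nonumber\\
&=\chi\cdot\partial_\psi Q_{ij}+\tfrac12B\,(EA)_{ji}-\tfrac12Q_{il}A_{lj},
\end{align}
where we used $\hat\omega_{cid}=\frac12k_dA_{ci}$ and $\hat\omega^c{}_{cd}=0$. The products $QA$ cancel in the sum:
\begin{equation}
\hat T_{\langle ij\rangle}=\tfrac12B\,(EA)_{ij}+\chi\cdot\partial_\psi Q_{\langle ij\rangle}. \label{That}
\end{equation}

The matter amplitude $\chi$ is constrained by eq.~(\ref{matter}), which at this order reads $K\chi+\frac12Y_A\psi=0$. By eq.~(\ref{YA}), this is
\begin{equation}
K\chi=A_+\partial_\psi Q_++A_\times\partial_\psi Q_\times, \label{chi}
\end{equation}
where $Q_+=\frac12(Q_{11}-Q_{22})$ and $Q_\times=\frac12(Q_{12}+Q_{21})$.

\section{Gravitational Faraday Effect}

\subsection{Arbitrary spin tensor}\label{sec:general}

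Both polarizations can occur in the form~(\ref{ansatz}) only if eq.~(\ref{chi}) is solvable for both, that is, only if there are $X_+$ and $X_\times$ with
\begin{equation}
KX_+=\partial_\psi Q_+,\qquad KX_\times=\partial_\psi Q_\times . \label{solv}
\end{equation}
This is automatic when $K$ is invertible, which means that the wavefront is not a characteristic of the matter equations. We do not require invertibility. The general solution of eq.~(\ref{chi}) is
\[
\chi=A_+X_++A_\times X_\times+\chi_0,\qquad K\chi_0=0 .
\]
Define
\begin{equation}
C=X_\times^{T}KX_+ .
\end{equation}
Because $K$ is antisymmetric, $C$ does not depend on the choice of $X_+$ and $X_\times$. Up to a sign convention, it is the Poisson bracket of $Q_+$ and $Q_\times$ for the two-form $K$. Antisymmetry also removes $\chi_0$ and the diagonal terms from the stress:
\begin{equation}
\chi\cdot\partial_\psi Q_+=\chi^TKX_+=CA_\times,\qquad
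\chi\cdot\partial_\psi Q_\times=\chi^TKX_\times=-CA_+ .
\end{equation}
The last term of eq.~(\ref{That}) is thus $C\,EA$, and eq.~(\ref{einstein}) closes:
\begin{equation}
\Big(\frac{\dd}{\dd\eta}+\frac12\nabla\cdot k\Big)A=-\frac{\kappa_4}{2}(B+2C)\,EA . \label{transport}
\end{equation}

Since $B$ and $C$ are real, this implies
\[
\nabla_a\big[(|A_+|^2+|A_\times|^2)k^a\big]=0 .
\]
The number of gravitons is conserved for every spin tensor. If $\mathring A$ solves eq.~(\ref{transport}) with zero right-hand side and the same initial value, then
\begin{equation}
\boxed{\;A=\mathrm e^{-2\Theta E}\mathring A,\qquad \Theta=\frac{\kappa_4}{4}\int(B+2C)\,\dd\eta\;}
\end{equation}
This proves eq.~(\ref{main}). Appendix~\ref{app} checks that $B+2C$ is independent of the screen, although $B$ and $C$ separately are not. The potential $V$ appears nowhere in the rotation rate. At given values of the matter fields, the rate is therefore the same with and without torsion.

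Suppose now that the tensorial part of $\sigma$ vanishes identically as a function of $\psi$. The axial part of eq.~(\ref{decomp}) contributes an antisymmetric matrix to $Q_{ij}$, and the vector part contributes a multiple of $\delta_{ij}$. Hence $Q_+=Q_\times=0$ identically, condition~(\ref{solv}) holds, and $C=0$. The vector part also drops out of $B$. In a frame where $k\propto(1,0,0,1)$,
\begin{equation}
B=k^0(s^0-s^3)=-k_as^a ,
\end{equation}
which proves eq.~(\ref{universal}).

The basic example is a collection of Dirac fields with any masses and any non-derivative interactions. For these, $J_{bc}=\frac12\gamma_{bc}$ and $\sigma_{abc}=\frac12\bar\psi\gamma_{abc}\psi$, so $s^a$ is half the chiral current. The scaling assumed in eq.~(\ref{ansatz}) is the correct one here. Indeed, in harmonic gauge the connection term in the linearized Dirac equation is $\frac18\gamma^c(\nabla_ch^a{}_a)\psi$. Setting $\phi=\delta\psi+\frac18h^a{}_a\psi$, we find that $\gamma^a\nabla_a\phi$ equals terms with no derivatives of the perturbations. Applying $\gamma^a\nabla_a$ again shows that $(h,\phi)$ obeys a system with principal part $\Box$, for which geometric optics gives all amplitudes the same order.

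We can now compare with ref.~\cite{Barriga}, where $S^a=-s^a/2$ and the angle is counted in the opposite sense. In those conventions our result is
\begin{equation}
\Theta_{\rm grav}=\frac{\kappa_4}{2}\int\big(S^0-\vec S\cdot\hat n\big)\,\dd\ell ,
\end{equation}
on any background and along any ray. For $\vec S=0$ this is half their value. For axial spin $Q=BE$, so eq.~(\ref{tauhat}) shows that the entire rotation comes from the perturbation of $\tau_{ab}$, the term omitted in ref.~\cite{Elizalde}.

\subsection{Gases of particles of any spin}\label{sec:gas}

The field of a particle of mass $m$ oscillates at its Compton frequency, which exceeds $1\,$kHz once $m>4\times10^{-12}\,$eV. Such matter needs a calculation that does not expand in the inverse GW frequency. As in the optics of dilute media, we compute the response of a homogeneous free gas in flat space and use it locally, to first order in $\kappa_4$. The torsional contact interaction is of higher order.

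A free field has $\pi^a=\frac12\psi^TK^a$ and $V=\frac12\psi^TM\psi$, with constant $K^a$ and $M$. Its plane waves are
\begin{equation}
\psi=U\mathrm e^{ip\cdot x}+\text{c.c.},\qquad \cD(p)U=0,\qquad \cD(p)\equiv ip_aK^a-M=\cD(p)^\dagger .
\end{equation}
We assume only that the field describes particles of mass $m>0$, in the sense that $(q^2+m^2)\cD(q)^{-1}$ is a polynomial in $q$. The spin is arbitrary. A gas is a superposition of plane waves with independent random phases. Its mean stress is a sum over modes, so we may treat a single mode and average over the phase of $U$.

Let $h_{ij}=A_{ij}\mathrm e^{ik\cdot x}$, where $k$ is null and now includes the frequency. By linearity we may take $A$ real. The frequency in the rest frame of the mode is $\Omega=-k\cdot p/m$.

\paragraph{Choice of screen.} Let $\delta T_{\mu\nu}$ denote the coordinate components of the mean response. A change of screen, $e_i\to e_i+\beta_ik$, changes $h$ by a gauge transformation. This adds to $\delta T_{\mu\nu}$ a term of the form $k_{(\mu}T_{\nu)\rho}\xi^\rho$, which has no screen components. Moreover, linearizing $\nabla^\mu T_{\mu\nu}=0$ gives
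\[
k^\mu\delta T_{\mu\nu}=\tfrac12k_\nu T^{\rho\lambda}h_{\rho\lambda},
\]
so $\delta T(k,e_i)=\delta T(k,k)=0$. Therefore $\delta T_{ij}$ is independent of the screen, and for each mode we may choose $p_i=0$.

With this choice the background has $T_{ij}=0$, so the frame and coordinate components of $\delta T_{ij}$ agree. All terms dropped in deriving eq.~(\ref{That}) now contain a derivative along the screen and vanish. That equation becomes exact:
\begin{equation}
\delta T_{\langle ij\rangle}=\tfrac i2B\,(Eh)_{ij}+i\,\delta Q_{\langle ij\rangle}, \label{gasT}
\end{equation}
where $B$ and $\delta Q$ are phase averages.

\paragraph{The first term.} The averaged spin current is $\sigma^a{}_{12}=-\mathrm{Re}\,U^\dagger K^aU'$, with $U'=J_{12}U$. Since $J_{12}$ fixes $p$, we have $\cD(p)U'=0$. Apply an infinitesimal boost to this equation and multiply by $U^\dagger$. The result is $U^\dagger K^aU'\,\delta p_a=0$ for all $\delta p\perp p$.

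Hence $\sigma^a{}_{12}=s_\parallel\,p^a/m$, where $s_\parallel$ is the rest-frame spin density along $\hat n$. Let $s^a$ be the four-vector equal to $(0,\vec s\,)$ in the rest frame. Then
\begin{equation}
B=-\Omega\,s_\parallel=-k_as^a .
\end{equation}
For spin $\frac12$, this $s^a$ is the axial vector of eq.~(\ref{decomp}).

\paragraph{The second term.} Write $\delta\psi=\chi_+\mathrm e^{i(k+p)\cdot x}+\chi_-\mathrm e^{i(k-p)\cdot x}$. The matter equation gives
\begin{equation}
\cD(p+k)\chi_+=-\tfrac i2Y_AU , \label{chiplus}
\end{equation}
and $\chi_-$ follows by replacing $(p,U)$ with $(-p,\bar U)$. By eq.~(\ref{YA}), for any real symmetric traceless $A'$,
\begin{equation}
A'_{ij}\,\delta Q_{ij}=-\mathrm e^{ik\cdot x}\big[(Y_{A'}U)^\dagger\chi_++(Y_{A'}U)^T\chi_-\big]. \label{dQ}
\end{equation}
Let $\Omega\to0$ at fixed direction. Then $Y_A=O(\Omega)$, while $\cD(p+k)^{-1}=O(1/\Omega)$ because $(p+k)^2+m^2=2k\cdot p$. Power counting thus suggests that $\delta Q$ is of the same order as $B$.

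Lorentz invariance prevents this. With $L=\exp(\beta_jN_j)$ we have $\cD(Lp)LU=0$, and by eq.~(\ref{null})
\[
Lp=p+(k\cdot p)\big(\beta_je_j-\tfrac12\beta_j\beta_j\,k\big).
\]
The traceless part of the terms quadratic in $\beta$ gives
\begin{equation}
Y_AU=\frac{i}{2k\cdot p}\,\cD(p)W_A,\qquad W_A\equiv A_{ij}N_iN_jU . \label{ward}
\end{equation}
Substituting in eq.~(\ref{chiplus}) and using $\cD(p)=\cD(p+k)-iK$, we obtain
\begin{equation}
\chi_+=\frac{1}{4k\cdot p}\Big[W_A-i\,\cD(p+k)^{-1}KW_A\Big]. \label{chisol}
\end{equation}
Now $W_A=O(\Omega^2)$ and $K=O(\Omega)$, so $\chi_\pm=O(\Omega)$. Equation~(\ref{dQ}) then gives $\delta Q=O(\Omega^2)$, which is negligible compared with $B=O(\Omega)$, whatever the spin.

For spins $\frac12$ and $1$ this term vanishes at all frequencies. For a Dirac field, $N_j=\frac12\gamma_j\gamma^ck_c$, so $N_iN_j=0$ and $\chi_\pm=0$. This also covers massless fermions.

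For a Proca field, take $\psi=(\mathcal A_a,F_{ab})$ and, up to a divergence,
\[
\cL_{\rm M}=-F^{ab}\nabla_a\mathcal A_b+\tfrac14F_{ab}F^{ab}-\tfrac12m^2\mathcal A_a\mathcal A^a .
\]
By eq.~(\ref{null}), $A_{ij}N_iN_j$ annihilates vectors. It maps a bivector $y\wedge y'$ to $2A_{ij}N_iy\wedge N_jy'$, which has the form $k\wedge z$ with $z$ in the screen. Thus $W_A=(0,k\wedge z)$.

The bivector $k\wedge z$ is annihilated by contraction with $k$, so $KW_A=0$ and $\chi_+=W_A/(4k\cdot p)$. By eq.~(\ref{ward}), the first term of eq.~(\ref{dQ}) is then proportional to $W_{A'}^\dagger\cD(p)W_A$. Only the $F^2$ term of the Lagrangian contributes to this product, and it gives zero because $(k\wedge\bar z')\cdot(k\wedge z)=0$. The same holds for $\chi_-$.

\paragraph{Result.} Summing over modes with an arbitrary distribution of momenta and polarizations gives
\begin{equation}
\delta T_{\langle ij\rangle}=-\tfrac12\,s^a\partial_a(Eh)_{ij}+O(\Omega^2), \label{hall}
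\end{equation}
with no remainder for spins $\frac12$ and $1$. For a gas at rest, this is a Hall viscosity of magnitude $|s_\parallel|/2$. Inserting it in eq.~(\ref{einstein}) gives eq.~(\ref{transport}) with $B+2C$ replaced by $-k_as^a$, and hence eq.~(\ref{universal}). For higher spins, the relative correction is $O(\Omega/m)$ when $m$ is the only scale. The ordinary corrections to geometric optics, which are also present for an unpolarized gas, are not part of $\Theta$.

An independent check is provided by Valle's equation for GWs in a thermal neutrino gas of net density $n$, eq.~(47) of ref.~\cite{Valle}. In flat space, for helicity $\lambda=\pm2$ and wavenumber $q$, its parity-odd part is
\[
\ddot h+q^2h=3\kappa_4\lambda nq\int^t\frac{j_2\big(q(t-t')\big)}{q^2(t-t')^2}\,\dot h(t')\,\dd t' .
\]
Since $\int_0^\infty\mathrm e^{ix}j_2(x)x^{-2}\dd x=i/12$, the frequency shift is $-\lambda\kappa_4n/8$. Left-handed neutrinos have $s^0=-n/2$, so eq.~(\ref{universal}) predicts the shift $\lambda\dot\Theta=-\lambda\kappa_4n/8$. Both the sign and the magnitude agree.

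Helfer~\cite{Helfer} quotes an angle of magnitude $2\pi G\,|\!\int j^5_a\dd x^a|$. If $j^5$ is normalized as the chiral number current, that is twice our value. We have not traced the origin of this difference. Our coefficient is supported by the comparison just made and by the exact calculation that follows.

\subsection{Waves of finite amplitude}\label{sec:exact}

Plane symmetry lets us drop all approximations. Let $w$ be a complex coordinate on a transverse torus, let $x^\alpha$ be the other two coordinates, and take
\begin{equation}
\dd s^2=q_{\alpha\beta}\dd x^\alpha\dd x^\beta+|\vartheta|^2,\qquad
\vartheta=e^1+ie^2=rf\,(\dd w+\zeta\,\dd\bar w),\qquad f=(1-|\zeta|^2)^{-1/2}.
\end{equation}
Here $q_{\alpha\beta}$, $r$ and the complex field $\zeta$ depend only on $x^\alpha$. For weak waves, $2\zeta=h_++ih_\times$.

The matter consists of any number of Dirac fields $\psi_n(x^\alpha)$, with any masses, each an eigenspinor of $\gamma_{12}$. The potential is invariant under their separate phase rotations, as it is in ECSK gravity. These configurations are the fixed points of a compact group, generated by the torus translations and by the half-turn $w\to-w$ combined with phase rotations. We may therefore vary within the reduced action~\cite{Palais}.

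From $\dd\bar w=(f/r)(\bar\vartheta-\bar\zeta\vartheta)$ we find
\begin{equation}
\dd\vartheta=(\dd\ln r-ia)\wedge\vartheta+f^2\dd\zeta\wedge\bar\vartheta,\qquad a=f^2\,\mathrm{Im}(\bar\zeta\,\dd\zeta).
\end{equation}
Hence $\mathring\omega_{12}=-a$, the components $\mathring\omega_{ij\alpha}$ are symmetric in $i,j$, and the complex shear of the tori is $f^2\dd\zeta$. The composite connection $a$ is familiar from the dimensional reduction of supergravity~\cite{Nicolai}.

The Dirac Lagrangian contains only the totally antisymmetric part of $\mathring\omega$, so it depends on $\zeta$ only through $-\sigma^\alpha{}_{12}\,\mathring\omega_{\alpha12}$. The Einstein--Hilbert term depends on $\zeta$ through the squared shear. With $b^\alpha=\sigma^\alpha{}_{12}$, the $\zeta$-dependent part of the Lagrangian density is therefore
\begin{equation}
\sqrt{-q}\;r^2\Big[-\frac{f^4}{\kappa_4}\,\partial^\alpha\bar\zeta\,\partial_\alpha\zeta+b^\alpha a_\alpha\Big].
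\end{equation}
For an eigenspinor of $\gamma_{12}$, $b^\alpha$ is $\pm\frac12$ times the conserved number current. Thus $\nabla_\alpha(r^2b^\alpha)=0$, where $\nabla_\alpha$ is the connection of $q$. Using $\dd a=-if^4\dd\bar\zeta\wedge\dd\zeta$, variation of $\bar\zeta$ gives
\begin{equation}
r^{-2}\nabla_\alpha(r^2\partial^\alpha\zeta)+2f^2\bar\zeta\,\partial^\alpha\zeta\,\partial_\alpha\zeta=i\kappa_4\,b^\alpha\partial_\alpha\zeta .
\end{equation}

Choose null coordinates with $\partial_v\propto e_0+e_3$ and $\partial_u\propto e_0-e_3$. Since $b^0=s^3$ and $b^3=s^0$, we have $b_v=-s_v$ and $b_u=s_u$. The equation becomes
\[
\partial_u\partial_v\zeta+\frac{\partial_ur\,\partial_v\zeta+\partial_vr\,\partial_u\zeta}{r}+2f^2\bar\zeta\,\partial_u\zeta\,\partial_v\zeta
=\frac{i\kappa_4}{2}\big(s_u\partial_v\zeta-s_v\partial_u\zeta\big).
\]
In terms of the outgoing and incoming wave amplitudes $\Sigma_u=rf^2\partial_u\zeta$ and $\Sigma_v=rf^2\partial_v\zeta$, this is
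\begin{equation}
\Big(\partial_v+2ia_v+\frac{i\kappa_4}{2}s_v\Big)\Sigma_u=\Big(-\partial_u\ln r+\frac{i\kappa_4}{2}s_u\Big)\Sigma_v . \label{exact}
\end{equation}

The operator $\partial_v+2ia_v$ is torsion-free parallel transport of a traceless screen tensor. The right-hand side is backscattering from the incoming wave. The remaining term multiplies $\Sigma_u$ by $\mathrm e^{2i\Theta}$, with $\Theta=-\frac{\kappa_4}{4}\int s_v\,\dd v$. This is again eq.~(\ref{universal}), now for every amplitude, wavelength and fermion mass, and to all orders in $\kappa_4$. Equation~(\ref{exact}) has the same form in ECSK gravity and in GR.

\section{Conclusions: Testing and Future Developments}\label{sec:concl}

The gravitational Verdet constant is $\kappa_4/4=2\pi G$ per unit spin density, for fermions and bosons alike. A detection of the rotation would measure a line integral of the spin density. It would not establish the presence of torsion, nor would it show that dark matter is fermionic.

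The law also bounds the effect without an equation of state for the spin. A mode of spin-$j$ particles with rest-frame number density $n$ has $|s_\parallel|\le jn$. Wherever eq.~(\ref{hall}) applies,
\begin{equation}
|\Theta|\le2\pi j\,\ell_{\rm P}^2\,\mathcal N,\qquad
\mathcal N=\sum_{\rm modes}\int n\,\frac{|k\cdot p|}{m}\,\dd\eta ,
\end{equation}
where $\ell_{\rm P}$ is the Planck length and $\mathcal N$ is the number of particles per unit area crossed by the wavefront. Equality holds for full polarization along the ray.

For a nonrelativistic halo, $\mathcal N=\int\rho\,\dd\ell/m$. For a path of length $\ell$ at density $\rho$,
\begin{equation}
|\Theta|\lesssim2\times10^{-34}\,j\,\Big(\frac{1\,\mathrm{eV}}{m}\Big)\Big(\frac{\rho}{0.4\,\mathrm{GeV/cm^3}}\Big)\Big(\frac{\ell}{10\,\mathrm{kpc}}\Big)\ \mathrm{rad}.
\end{equation}
Phase-space bounds of the Tremaine--Gunn type~\cite{TG} require $m\gtrsim100\,$eV for fermionic dark matter. For spin $\frac12$ and the reference values above, this gives $|\Theta|\lesssim10^{-36}$. A polarized vector field with $m=10^{-21}\,$eV could reach $2\times10^{-13}$, some 23 orders of magnitude more. Both values are far below present sensitivities.

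The estimate in ref.~\cite{Barriga}, based on a phenomenological relation $S^0\propto\sqrt\rho$, corresponds to about $10^{-4}$ rad over the same path. A gas of spin-$\frac12$ or spin-$1$ particles cannot produce that angle unless $m\lesssim10^{-30}\,$eV.

Three situations lie outside our results. The first is matter for which condition~(\ref{solv}) fails, or which the wave drives to an amplitude of order $1/\varepsilon$, as happens to the field strength in graviton--photon conversion. The second is a strongly interacting medium at low frequency, without plane symmetry, whose Hall viscosity must be computed from its own dynamics. The third is propagating torsion, which cannot be absorbed into $V$. Of these, only the last involves torsion in an essential way, and it is the natural place to look for a polarization signal that distinguishes torsion from spin.

\appendix
\section{Independence of the Screen}\label{app}

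Rotations of the screen leave $B$ fixed and rotate the pair $(Q_+,Q_\times)$, so they also leave $C$ fixed. It remains to consider $e_1\to e_1+\beta k$.

Let $P_j=k^ak^c\sigma_{ajc}$. Contracting eq.~(\ref{cov}) with $k_a$ gives $KN_j\psi=-\partial_\psi P_j$. Under the change of screen,
\begin{equation}
B\to B-\beta P_2,\qquad Q_+\to Q_++\tfrac\beta2P_1,\qquad Q_\times\to Q_\times+\tfrac\beta2P_2 .
\end{equation}
Condition~(\ref{solv}) is therefore preserved, with $X_+\to X_+-\frac\beta2N_1\psi$ and $X_\times\to X_\times-\frac\beta2N_2\psi$.

Covariance of $\sigma$ and eq.~(\ref{null}) give
\[
(N_l\psi)\cdot\partial_\psi Q_{ij}=\delta_{il}P_j,\qquad (N_l\psi)\cdot\partial_\psi P_j=0 .
\]
Consequently,
\begin{equation}
C\to C-\tfrac\beta2(N_2\psi)\cdot\partial_\psi Q_++\tfrac\beta2(N_1\psi)\cdot\partial_\psi Q_\times=C+\tfrac\beta2P_2 .
\end{equation}
The sum $B+2C$ is invariant. This confirms the relative coefficient in eq.~(\ref{main}), and it shows that $C$ cannot be omitted when the spin tensor has a tensorial part.

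\end{document}
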